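\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{Succinct Encoding of 2D Range Maximum Queries with Constant Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An encoding for the \emph{two-dimensional range maximum query (2D-RMQ)}
problem locates the largest entry in any rectangle of an $m\times n$ array,
$2\le m\le n$, without reading the array. It is known that $\Theta(mn\log m)$
bits are necessary and sufficient, but the leading constant was unknown, and
it was open whether $O(mn\log m)$ bits allow constant query time. We answer
both questions. We show that the effective entropy of 2D-RMQ is
$mn\log m\pm O(mn)$ bits, and we give a data structure that takes
$mn\log m+O(mn\log^{6/7}m)$ bits and answers queries in $O(1)$ worst-case
time. Both results hold for all $2\le m\le n$.
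\end{abstract}

\section{Introduction}

Let $A$ be an $m\times n$ array of distinct numbers, with $2\le m\le n$.
A \emph{two-dimensional range maximum query} (2D-RMQ) specifies a rectangle
$[i_1\cdots i_2]\times[j_1\cdots j_2]$ and asks where in this rectangle the
largest entry of $A$ lies. We work in the \emph{encoding} model, in which $A$
is discarded after pre-processing.

Call two arrays equivalent if every query has the same answer on both.
Following Golin et al.~\cite{Golin}, the logarithm\footnote{Throughout,
$\log$ means $\log_2$.} of the number of equivalence classes is the
\emph{effective entropy} of 2D-RMQ. We denote it by $\mathcal{E}(m,n)$. Up to
rounding, it is the worst-case length of the best encoding. There are two
natural questions: how large it is, and how closely a data structure with
fast queries can approach it. For a single row both are settled. Cartesian
trees~\cite{Vuillemin} show that the effective entropy is $2n-O(\log n)$, and
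$2n+o(n)$ bits suffice for constant query time~\cite{FH}. Our aim is the
corresponding result in two dimensions.

\paragraph{Previous Work.}
If $A$ remains available, an index of $O(mn)$ bits gives constant query
time~\cite{BDR}. Encodings must be larger. Demaine et al.~\cite{DLW} proved
that $\mathcal{E}(n,n)=\Omega(n^2\log n)$, and Brodal, Davoodi and
Rao~\cite{BDR} extended this to $\Omega(mn\log m)$, with leading constant
$1/4$ when $n\gg m\gg1$. The latter paper also gives an encoding of
$O(mn\min\{m,\log n\})$ bits with constant query time. Golin et
al.~\cite{Golin}, besides treating random arrays, proved that
\[
(3m-1)n-O(m\log n)\ \le\ \mathcal{E}(m,n)\ \le\ \frac{m(m+3)}{2}\,n .
\]
This is tight for $m=2$, and they left the case of general $m$ open.

Brodal, Brodnik and Davoodi~\cite{BBD} showed that
$\mathcal{E}(m,n)=\Theta(mn\log m)$, by an encoding that may have to be
decoded completely to answer one query. Their full version of December 2026
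lists as open problems reducing the constant factor, and supporting queries
efficiently, ideally in $O(1)$ time, within $O(mn\log m)$ bits. The best
result on the second problem is due to Gawrychowski, G\'orkiewicz and
Satti~\cite{GGS}. For each integer $1\le\kappa\le\log\log n$ they obtain
$O(\kappa mn(\log m+\log\log n))$ bits and $O(\log^{1/\kappa}n)$ time.

\subsubsection{Our Results.}
All our bounds are for worst-case arrays. Query times are worst-case times on
a word RAM with words of $\Theta(\log n)$ bits.

\paragraph{Effective Entropy.}
We prove (Theorem~\ref{thm:entropy}) that
\[
mn(\log m-6)\ \le\ \mathcal{E}(m,n)\ \le\ mn(\log m+3).
\]
So the leading constant is $1$. For a square array, this is half the cost of
storing the ranks of all entries.

\paragraph{Constant Query Time.}
Our main result (Theorem~\ref{thm:main}) is the last line of the table below.
\begin{center}
\begin{tabular}{|c|c|c|}
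\hline
Reference & Space in bits & Query time\\
\hline
\cite{BDR} & $O(mn\min\{m,\log n\})$ & $O(1)$\\
\cite{BBD} & $O(mn\log m)$ & $O(mn)$\\
\cite{GGS} & $O(mn(\log m+\log\log n))$ & $O(\log^{\epsilon}n)$\\
\cite{GGS} & $O(mn(\log m+\log\log n)\log\log n)$ & $O(1)$\\
\hline
This paper & $mn\log m+O(mn\log^{6/7}m)$ & $O(1)$\\
\hline
\end{tabular}
\end{center}
The space is within a constant factor of optimal for all $m$ and $n$, and the
factor tends to $1$ as $m\to\infty$, however large $n$ is compared to $m$.

We take from~\cite{GGS} the reduction of a query to comparisons between
mutually visible entries. We also use their observations that an entry
matters only along one path of a tree over the columns, and that the entries
which matter at a node form $O(m)$ monotone runs. Their query algorithm
climbs this tree in several steps. Our main new tool
(Lemma~\ref{lem:windows}) avoids the climb. It cuts the tree into small
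pieces, in a way that depends on the value being considered, so that the path
of each entry meets at most two pieces.

Section~\ref{sec:entropy} bounds the effective entropy,
Section~\ref{sec:windows} proves the decomposition lemma, and
Section~\ref{sec:ds} builds the data structure.

\section{Effective Entropy}
\label{sec:entropy}

\subsection{Visible pairs.}

We will need to pass to arbitrary subsets of the entries of $A$, so we work
with sequences rather than arrays. A \emph{sequence} is a list of
\emph{items}. Each item $p$ has a \emph{colour} and a real \emph{value}
$x(p)$, and the values are distinct. The words ``larger'' and ``smaller''
refer to values, and ``earlier'', ``later'' and ``between'' refer to
positions in the list. The \emph{name} of an item is its index when the items
are sorted by colour, and within a colour by position.

Two distinct items $p,q$ form a \emph{visible pair} if, among the items
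between them, those of $p$'s colour are smaller than $p$ and those of $q$'s
colour are smaller than $q$. An item is \emph{rising} if it is larger than
all earlier items of its colour. It is \emph{falling} if it is not rising and
is larger than all later items of its colour. In either case it is
\emph{exposed}. The exposed items of one colour form an increasing run of
rising items followed by a decreasing run of falling items. Two facts are
immediate:
\begin{description}
\item[(V1)] Visible pairs stay visible, and exposed items stay exposed, in
any subsequence that contains them.
\item[(V2)] If $p,q$ is a visible pair, then $p$ is exposed in every
contiguous subsequence that contains $p$ but not $q$.
\end{description}
Let $S_A$ list the entries of $A$ column by column, each coloured by its row.
The name of entry $(i,j)$ is $(i-1)n+j$. An item between two others lies in a
column weakly between theirs, so:
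\begin{description}
\item[(V3)] The maxima of two different rows of a rectangle form a visible
pair in $S_A$.
\end{description}

Suppose a sequence is cut into contiguous \emph{cells}. Say that $q$
\emph{sees} $p\ne q$ if every item of $q$'s colour that lies between $p$ and
$q$ and outside the cell of $p$ is smaller than $q$. The items of a visible
pair see each other. In this section cells are single items; larger cells are
needed in Section~\ref{sec:ds}. The next lemma combines topological
sorting~\cite{Kahn} with an observation of~\cite{BBD}, that the nearest
remaining entry of a row is specified by the row and a direction.

\begin{lemma}
\label{lem:order}
Let a sequence with $N$ items and at most $\mu$ colours be cut into cells of
at most $\ell$ items. There is a set of at most $(e(2\mu+\ell))^N$ linear
orders on the names, depending only on the colour and cell of each name, such
that in one of these orders $p$ precedes $q$ whenever $x(p)<x(q)$ and $q$
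sees $p$.
\end{lemma}

\begin{proof}
Draw an arc $p\to q$ whenever $x(p)<x(q)$ and $q$ sees $p$. This digraph is
acyclic. Call a remaining item \emph{ready} if all its in-neighbours have
been removed, and repeatedly remove the ready item of least name. The order
of removal has the required property.

Suppose that removing $p$ makes $q$ ready, and that $q$ lies in a later cell
than $p$. Let $q'$ be any item of $q$'s colour that is earlier than $q$ and
lies in a later cell than $p$. Since $q$ sees $p$, both $q'$ and all items of
that colour between $q'$ and $q$ are smaller than $q$. Hence $q'\to q$, and
$q'$ has already been removed. So $q$ is the first remaining item of its
colour after the cell of $p$. Earlier cells are symmetric. Counting also the
other items in the cell of $p$, there are at most $2\mu+\ell-1$ candidates
for $q$, and they can be listed without knowing any values.

Write $N$ bits marking the items that are ready initially. For each removal,
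write $2\mu+\ell-1$ bits marking the candidates that become ready. The
process can be replayed from this string, which has exactly $N$ ones. There
are $\binom{(2\mu+\ell)N}{N}\le(e(2\mu+\ell))^N$ such strings. \qed
\end{proof}

\subsection{Matching bounds.}

\begin{theorem}
\label{thm:entropy}
For all $2\le m\le n$,
\[
mn\log\frac{m}{5e^2}\ \le\ \mathcal{E}(m,n)\ \le\ mn\log\bigl(e(2m+1)\bigr).
\]
In particular, $mn(\log m-6)\le\mathcal{E}(m,n)\le mn(\log m+3)$.
\end{theorem}

\begin{proof}
We treat the two inequalities in turn.

\paragraph{Upper Bound.}
Apply Lemma~\ref{lem:order} to $S_A$ with $\mu=m$ and $\ell=1$. Let $p$ be an
entry of a rectangle other than its maximum. Then $p$ is the smaller item of
a visible pair inside the rectangle. Indeed, if $p$ is the maximum of its row
of the rectangle this is (V3), and otherwise we pair $p$ with a nearest
larger entry in that row of the rectangle. Hence the maximum of any rectangle
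is its last entry in the order given by the lemma, and this order determines
all answers.

\paragraph{Lower Bound.}
As in~\cite{DLW,BDR}, we use queries that compare entries on two
anti-diagonals. Here we nest the anti-diagonals so that nearly all entries
take part. Let $\delta(i,j)=m+n+2-2(i+j)$, and consider the arrays
$A[i,j]=|\delta(i,j)|+\varepsilon_{ij}$ with distinct
$\varepsilon_{ij}\in[0,1)$. Define a graph $H$ on the positions by joining
$(i,j)$ to $(i',j')$ whenever
\[
i\le i',\qquad j\le j',\qquad \delta(i,j)=-\delta(i',j')>0 .
\]
All other positions in the rectangle with these two corners have smaller
$|\delta|$. So the query on this rectangle compares $\varepsilon_{ij}$ with
$\varepsilon_{i'j'}$. Every acyclic orientation of $H$ is induced by some
choice of the $\varepsilon_{ij}$. Thus $\mathcal{E}(m,n)\ge\log a(H)$, where
$a(H)$ is the number of acyclic orientations.

We use the known bound $a(H)\ge\prod_v(\deg v+1)/e$ (see~\cite{GKKS}), whose
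proof is short. Insert the vertices one at a time. A vertex with $d$
neighbours already present extends each acyclic orientation in at least $d+1$
ways. If the insertion order is uniformly random, then $d$ is uniform on
$\{0,\ldots,\deg v\}$, so the expectation of $\log(d+1)$ is
$\log((\deg v+1)!)/(\deg v+1)\ge\log((\deg v+1)/e)$. Now sum over $v$.

If $\delta=\delta(i,j)>0$, the neighbours of $(i,j)$ are the positions
$(i+u,\,j+\delta-u)$ with $\max\{0,\delta-n+j\}\le u\le\min\{\delta,m-i\}$.
Hence
\[
\deg(i,j)=1+\min\{\delta,\ m-i,\ n-j,\ i+j-2\}.
\]
The case $\delta<0$ follows by rotating the array through $180^\circ$. So,
for an integer $k\ge1$, a position of degree at most $k$ lies in the first or
last $k$ rows, in the first or last $k$ columns, or on one of the at most $k$
anti-diagonals with $|\delta|<k$. There are at most $5kn$ such positions.
Therefore the $i$-th smallest of the numbers $\deg v+1$ is at least $i/(5n)$,
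and
\[
a(H)\ \ge\ \frac{(mn)!}{(5en)^{mn}}\ \ge\ \Bigl(\frac{m}{5e^2}\Bigr)^{mn}.
\]
The last statement follows from $5e^2<64$ and $e(2m+1)<8m$. \qed
\end{proof}

\section{Decomposing a Sequence}
\label{sec:windows}

The encoding above has to be decoded sequentially. To get fast queries, we
show that visible pairs can be compared inside small subsequences that hardly
overlap. The \emph{range} of a set of items is the smallest real interval
containing their values.

\begin{lemma}
\label{lem:windows}
Let $h,r,Y$ be positive integers. Let a sequence with $N$ items and at most
$\mu$ colours be cut into $t\le2^h$ contiguous \emph{blocks}. Then there are
a partition of the items into \emph{slices} and a family of sets of items,
called \emph{windows}, such that:
\begin{itemize}
\item[(a)] each slice consists of all items of one block with values in some
interval, and the number of slices is at most
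\[
t\,(\mu(h+1)+1)+8\mu(2\mu h+2)^r\,N/Y;
\]
\item[(b)] each window is a union of slices and has at most $Y$ items, each
slice lies in one or two windows, and the sizes of the windows sum to at most
$(1+1/r)N$;
\item[(c)] the items of a visible pair either share a window or lie in slices
with disjoint ranges.
\end{itemize}
\end{lemma}

\begin{proof}
Take a binary tree of height at most $h$ whose leaves are the blocks, in
order. For a node $v$ and a real $x$, consider the items under $v$ with value
at least $x$. Let $E_x(v)$ be the set of blocks that contain the first or the
last such item of some colour. Then $|E_x(v)|\le2\mu$, and $b\in E_x(v)$
implies $b\in E_x(w)$ for all $w$ on the path from $v$ to $b$. Hence
\[
P_x(b)=\{b\}\cup\{\mathrm{parent}(w): w\text{ is not the root and }
b\in E_x(w)\}
\]
is a path going up from $b$, and $b\in E_x(w)$ for every node $w$ of this
path below its top. For fixed $x$, a node lies on $P_x(b)$ for at most $4\mu$
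blocks $b$.

\paragraph{Cutting the tree at a value.}
Fix $x$. We mark some nodes as \emph{heads}, working down from the root,
which is a head. If $a$ is the nearest head strictly above $w$, then $w$ is a
head exactly when its subtree contains no block of $E_x(a)$. The \emph{layer}
of a head is the number of heads strictly above it. The key property is:
\begin{equation}
\label{eq:onehead}
\text{at most one node of $P_x(b)$ below its top is a head.}
\end{equation}
Indeed, if $a$ is such a head then $b\in E_x(a)$, and so no node below $a$ on
the way to $b$ is a head.

Let $j\in\{0,\ldots,r-1\}$ be a residue, the same for all $x$, to be chosen
later. The \emph{anchors} are the root and the heads whose layer is congruent
to $j$ modulo $r$. Let $\alpha_x(v)$ be the nearest anchor at or above $v$.
By~\eqref{eq:onehead}, $\alpha_x$ takes at most two values on $P_x(b)$, and
it takes two for at most one choice of $j$.

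Put $D=2\mu h+2$. Apart from $a$ itself, the nodes whose nearest head is $a$
lie on the paths from $a$ to $E_x(a)$. So together with $a$ they form a piece
of at most $D-1$ nodes, from which at most $D$ heads of the next layer hang.
The nodes with a given nearest anchor occupy at most $r$ layers. Hence, for
every node $a$,
\begin{equation}
\label{eq:size}
|\{v:\alpha_x(v)=a\}|\ \le\ (D-1)(1+D+\cdots+D^{r-1})\ <\ D^r .
\end{equation}

\paragraph{Varying the value.}
Along one root-to-leaf path, this decomposition changes only a few times as
$x$ varies. Fix a block $b$. Let $U$ consist of $b$ and the siblings of the
nodes on the path from the root to $b$, so $|U|\le h+1$. For each $u\in U$
and each colour occurring under $u$, take the largest value of that colour
under $u$. These thresholds cut the real line into at most $\mu(h+1)+1$
intervals, open on the left, which we call the \emph{epochs} of $b$. Whether
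$u\in U$ contains an item of a given colour with value at least $x$ depends
only on the epoch of $x$.

Let $a$ be at or above $w$, both on the path from the root to $b$. The items
under $a$ fall into three parts: those to the left of $w$, those under $w$,
and those to the right of $w$. Each part is a union of subtrees rooted in
$U$. The subtree of $w$ contains a block of $E_x(a)$ exactly when, for some
colour, the middle part has an item of that colour with value at least $x$
and one of the outer parts has none. So this too depends only on the epoch.
Consequently, the path $P_x(b)$ and the values of $\alpha_x$ on it are
constant on each epoch of $b$.

\paragraph{Windows and slices.}
A \emph{group} is the set of items of a block $b$ with values in one epoch
$I$ of $b$. Assign this group to the one or two nodes $\alpha_x(v)$ with
$v\in P_x(b)$, where $x\in I$. Each item is assigned twice for at most one
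$j$. As in Baker's shifting technique~\cite{Baker}, we choose $j$ so that at
most $N/r$ items are assigned twice.

For each node $a$, sort the items assigned to $a$ by value and divide them
into windows of $Y$ consecutive items, the last possibly shorter. Choose a
real number, called a \emph{cut} of $a$, strictly separating each two
consecutive windows. Split each group at the cuts of the nodes to which it is
assigned. The non-empty parts are the slices. This gives (b).

There are at most $t(\mu(h+1)+1)$ groups and at most $2N/Y$ cuts. Suppose a
cut $x$ of $a$ splits a group of block $b$. Then $x$ lies in the epoch of
that group, so $P_x(b)$ contains a node $v$ with $\alpha_x(v)=a$.
By~\eqref{eq:size} there are at most $4\mu D^r$ such blocks $b$, and each has
only one epoch containing $x$. So each cut adds at most $4\mu D^r$ slices,
which gives (a).

For (c), let $p,q$ be a visible pair in blocks $b,b'$. Distinct slices of one
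block have disjoint ranges, so assume that $b$ is to the left of $b'$. Let
$v$ be their lowest common ancestor. By visibility, $p$ is the last item of
its colour with value at least $x(p)$ under the left child of $v$. Thus
$v\in P_{x(p)}(b)$, and symmetrically $v\in P_{x(q)}(b')$. Suppose the ranges
of the two slices share a point $x$. Then $x$ lies in the same epoch of $b$
as $x(p)$, and in the same epoch of $b'$ as $x(q)$. Hence
$v\in P_x(b)\cap P_x(b')$, and both groups are assigned to $a=\alpha_x(v)$.
Each of the two slices lies in one window of $a$. Different windows of $a$
have disjoint ranges, so it is the same window. \qed
\end{proof}

\section{Data Structures for 2D-RMQ}
\label{sec:ds}

We use three standard tools, each with $O(1)$ query time. Any lookup tables
they need are shared by all their uses and take $O(n)$ bits.
\begin{description}
\item[(T1)] A bit vector of length $t$ can be stored in $O(t)$ bits so that
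we can count the ones in a prefix (\textsf{rank}) and find the $i$-th one
(\textsf{select})~\cite{RRR}.
\item[(T2)] Range maximum queries on a 1D array of length $t$ can be encoded
in $O(t)$ bits~\cite{FH}.
\item[(T3)] A function $K\to\{0,1\}$, where $K\subseteq\{1,\ldots,u\}$ and
$u=n^{O(1)}$, can be stored in $O(1+|K|+\log u)$ bits so that it can be
evaluated on $K$. This follows from minimal perfect hashing~\cite{SS,HT}; the
set $K$ itself is not stored.
\end{description}

Our plan is to cut $S_A$ into blocks, cover the items exposed in their blocks
by windows, and repeat this once inside every block and window. An exposed
item then occurs both in a block and in a window, but we can afford to spend
$\log m$ bits on it only once. The following definition lets a block leave
such items to be paid for elsewhere.

From now on let $r=\lceil(\log m)^{1/7}\rceil$, so that
$\log m\le r^7=O(\log m)$. An \emph{instance} is a sequence of $N=O(mn)$
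items together with a set $G$ of exposed items, called \emph{guests}. A
\emph{code} for it is a bit string, with an associated set $R\subseteq G$ of
\emph{pivots}, that supports the following query in $O(1)$ time: given the
names of a visible pair of items that are not both guests, report the larger.
The query algorithm may call, at unit cost, an \emph{oracle} that takes the
names of a guest and a pivot and compares their values. A code is \emph{good}
if it has
\[
\text{at most }\ (N-|G|)\log m+O(r^6N)\ \text{ bits}
\qquad\text{and}\qquad O(N/r)\ \text{ pivots}.
\]
Let $\Pi(\mu,Z)$ be the statement that all instances with at most $\mu$
colours and at most $Z$ items have good codes, with a common query algorithm.
All implied constants will be absolute, because the reduction in
Lemma~\ref{lem:reduce} is used only twice. Each code starts with $N$, its
length, the addresses of its main parts and a bit vector marking $G$. These
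always fit in the $O(r^6N)$ term.

\subsection{Short sequences.}

We give two constructions, the first for use when $m\ge\log\log n$ and the
second for smaller $m$. Both settle most pairs from approximate information
and store the remaining answers by (T3).

\begin{lemma}
\label{lem:short}
If $\log Z=O(r^8)$, then $\Pi(9m,Z)$ holds.
\end{lemma}

\begin{proof}
Replace the values by their ranks $0,\ldots,N-1$. Put $\tau=r^6$, $g=r^4$ and
$k=\max\{1,\lceil(\log N)/\tau\rceil\}=O(r^2)$. For $0\le j\le k$, cut the
sequence into \emph{$j$-segments} of $2^{\tau j}$ consecutive items, the last
possibly shorter. Each $j$-segment with $j\ge1$ has a \emph{list} of
\emph{level} $j$. It consists of those items of the segment that are exposed
in their $(j-1)$-segments, sorted by value. An item belongs to at most $k$
lists. By (V2), both items of a visible pair belong to the list of the
lowest-level segment containing them.

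The $g$-th, $2g$-th, \ldots\ entries of a list are its \emph{samples}. The
pivots are the $g$-th, $2g$-th, \ldots\ guests of each list. There are at
most $kN/g=O(N/r^2)$ samples and at most that many pivots. So we can spend
$O(\log N)=O(r^8)$ bits on each.

For a non-guest $q$, let $J(q)$ be the longest dyadic interval of integers in
$[0,2^{\lceil\log N\rceil})$ that contains $x(q)$ and contains at most $g$
values from each list to which $q$ belongs. It exists because $\{x(q)\}$
qualifies.

\paragraph{Storing the intervals.}
We store the logarithm of the length of $J(q)$. If $J(q)$ is the whole range,
nothing more is needed. Otherwise its parent interval $J'$ contains more than
$g$ values from some list $L$ containing $q$, and therefore a sample of $L$.
Number the $n_L$ samples of $L$ from $0$. Let $\sigma(q)$ be the number of
the last sample with value at most $x(q)$, or $0$ if there is none. Then
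sample $\sigma(q)$ or sample $\sigma(q)+1$ lies in $J'$, and its value
determines $J'$. We store which of the two it is, which half of $J'$ is
$J(q)$, the level $j$ of $L$, and whether $q$ is rising or falling in its
$(j-1)$-segment. So far we have used $O(r)$ bits for $q$. It remains to
locate sample $\sigma(q)$ of $L$.

For each level, put the samples in one array, taking the lists from left to
right. This array has at most $N$ entries. Let $L$ occupy entries
$o_L,\ldots,o_L+n_L-1$. Each entry records the value of its sample, $o_L$ and
$n_L$. Suppose $q$ has colour $c\in[0,9m)$ and lies in the $i$-th
$(j-1)$-segment of its $j$-segment, where $0\le i<2^\tau$. Define
\[
\phi(q)=c\,2^\tau N+2^\tau o_L+i\,n_L+
\begin{cases}
\sigma(q)&\text{if $q$ is rising,}\\
n_L-1-\sigma(q)&\text{if $q$ is falling.}
\end{cases}
\]
This number locates the sample. Indeed, for $y=\phi(q)\bmod 2^\tau N$, entry
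$\lfloor y/2^\tau\rfloor$ belongs to $L$ and supplies $o_L$ and $n_L$. The
last summand is then $(y-2^\tau o_L)\bmod n_L$.

Divide the items $q$ for which $\phi(q)$ is defined into $2k$ classes, by
level and by whether they are rising or falling. Within a class, $\phi$ is
non-decreasing in the order of names, since the rising items of one colour in
one segment increase and the falling ones decrease. So we can use the
Elias--Fano representation~\cite{Elias}. Store the low
$\lceil\log 9m\rceil+\tau$ bits of each $\phi(q)$ in an array indexed by the
non-guests. The remaining high parts are less than $N$. For each class, store
their successive differences in unary, together with a bit vector marking the
class. By (T1), this takes $O(N)$ bits per class and returns $\phi(q)$ in
$O(1)$ time. In total, $(N-|G|)\log m+O(r^6N)$ bits give $J(q)$ in $O(1)$
time.

\paragraph{Answering a query.}
For a non-guest $q$, let $\lo(q)$ be the largest pivot with value below
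$J(q)$, and $\hi(q)$ the smallest pivot with value above $J(q)$. A missing
pivot is treated as $-\infty$ or $+\infty$, respectively. We find both by
\textsf{rank} on a bit vector marking the values of the pivots, and a lookup
in an array of their names sorted by value.

Let $p,q$ be a visible pair with $q\notin G$. If $p\notin G$ and $J(p),J(q)$
are disjoint, we compare the intervals. If $p\in G$, we ask the oracle
whether $x(p)\le x(\lo(q))$ or $x(p)\ge x(\hi(q))$; either of these settles
the query. Call the remaining visible pairs \emph{hard}, and store their
answers by (T3).

If two non-guests form a hard pair, their dyadic intervals are nested, say
$J(p)\subseteq J(q)$. Then $p$ shares a list with $q$ and has its value in
$J(q)$, which leaves at most $kg$ choices of $p$ for each $q$. If $p$ is a
guest, it shares a list with $q$ and $x(\lo(q))<x(p)<x(\hi(q))$. Such a list
has at most $g$ of these guests in $J(q)$. It has fewer than $g$ on each side
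of $J(q)$, because any $g$ consecutive guests of a list include a pivot. So
there are at most $4kgN=O(r^6N)$ hard pairs. \qed
\end{proof}

\begin{lemma}
\label{lem:tiny}
There is a constant $\gamma>0$ such that, if $Z\log m\le\gamma\log n$, then
$\Pi(9m,Z)$ holds with one shared table of $O(n)$ bits.
\end{lemma}

\begin{proof}
Let $\mu\le\min\{9m,N\}$ be the number of colours that occur, and renumber
them consecutively. Cut the sequence into cells of $\mu$ items, the last
possibly shorter. For a non-guest $q$, let $V(q)$ be the set of guests $p$
such that $p$ and $q$ see each other. It contains every guest that forms a
visible pair with $q$.

Make each guest a pivot independently with probability $1/r$. Let $\lo(q)$
and $\hi(q)$ be the predecessor and successor of $q$, by value, in
$V(q)\cap R$, with missing pivots treated as before. Call $(p,q)$ \emph{hard}
if $p\in V(q)$ and $x(\lo(q))<x(p)<x(\hi(q))$. For each $q$, the expected
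number of hard pairs is at most $2r$. By Markov's inequality, we can fix $R$
so that $|R|\le3N/r$ and at most $6rN$ pairs are hard. We store the
following.
\begin{itemize}
\item[(a)] The number of items of each colour in each cell, in unary; the
Cartesian tree of each colour; and the sets $G$ and $R$. This takes $O(N)$
bits. It determines the colour and cell of every name. It also determines
whether $q$ sees $p$, since that is a range maximum query on $q$'s colour.
\item[(b)] For each pivot in order of value, its colour and whether it is
rising. Pivots are exposed, so with (a) this determines the sorted order of
$R$. It takes $O(|R|\log m)=O(r^6N)$ bits.
\item[(c)] The index of the order given by Lemma~\ref{lem:order} for the
subsequence of non-guests and pivots, with the inherited cells. This takes at
most $(N-|G|+|R|)\log(3e\mu)+1\le(N-|G|)\log m+O(r^6N)$ bits.
\item[(d)] The answers for the hard pairs, in $O(rN)$ bits by (T3).
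\end{itemize}
Two items of the subsequence that see each other in the whole sequence still
do so in the subsequence, so (c) orders them correctly. Hence (a)--(c)
determine the answer for every visible pair of non-guests, and the names of
$\lo(q)$ and $\hi(q)$ for every non-guest $q$. The code has $O(Z\log m)$
bits. For small enough $\gamma$, a table of $O(n)$ bits can therefore list
this information for every code and every pair of names. To compare a guest
$p$ with a non-guest $q$, we compare $p$ with $\lo(q)$ and $\hi(q)$ using the
oracle, and consult (d) if the pair is hard. \qed
\end{proof}

\subsection{Long sequences.}

\begin{lemma}
\label{lem:reduce}
Let $\mu\in\{m,3m\}$, $Z\ge2$, $h=\lceil\log Z\rceil$ and
$Y=(8\mu h)^{r+2}$. Then $\Pi(3\mu,Y)$ implies $\Pi(\mu,Z)$.
\end{lemma}

\begin{proof}
Let $S$ be a sequence with $N\le Z$ items and guest set $G$. We may assume
$N>Y$. Cut $S$ into blocks of $(\mu h)^2\le Y$ items, the last possibly
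shorter. There are $t\le2N/(\mu h)^2$ blocks. Let $X_b$ be the set of items
exposed in block $b$, and let $X=\bigcup_bX_b$. By (V1), $G\subseteq X$. For
each block $b$, store a good code with guest set $X_b$, and let $R_b$ be its
set of pivots.

\paragraph{The upper sequence.}
We must compare visible pairs within $X$, and also implement the oracles of
the blocks. We turn the second task into a case of the first. Form a sequence
$S^+$ by replacing each block $b$ with the concatenation of
\begin{enumerate}
\item a \emph{left copy} of each pivot in $R_b$, in decreasing order of
value;
\item the items of $X_b$, in their original order;
\item a \emph{right copy} of each pivot in $R_b$, in increasing order of
value.
\end{enumerate}
Both copies of a pivot $s$ receive a new colour, determined by the colour of
$s$ and by whether $s$ is rising in $b$. They receive distinct values just
above $x(s)$, so that they compare with every other item of $S$ as $s$ does.
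Thus $S^+$ has at most $3\mu$ colours, and its length is at most $3N$ and
equals $|X|+O(N/r)$.

An item that is rising in $b$ forms a visible pair in $S^+$ with the left
copy of every $s\in R_b$. This is because the copies between them are smaller
than that copy, and the original items between them are earlier items of $b$.
Likewise, an item that is falling in $b$ forms a visible pair with the right
copy of every $s\in R_b$.

Apply Lemma~\ref{lem:windows} to $S^+$ and its $t$ blocks, with parameters
$h,r,Y$. Since $6\mu h+2\le8\mu h$, the number of slices is at most
\[
t\,(3\mu(h+1)+1)+24\mu(8\mu h)^r\cdot 3N/Y\ =\ O\bigl(N/(\mu h)\bigr).
\]
Regard each window $W$ as a subsequence of $S^+$ with guest set $W\cap G$;
copies are never guests. These guests are exposed in $W$, by (V1) and because
the copies have new colours. Store a good code for each window. The pivots of
$S$ are the pivots of all the windows.

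\paragraph{Translating names.}
The items of one colour in one block have consecutive names both in $S$ and
in the block. This divides the names of $S$ into at most $t\mu=O(N/h)$
intervals. In a block of $S^+$, each colour forms at most two monotone runs,
so a slice is a union of at most $6\mu$ intervals of names of $S^+$. This
divides the names of $S^+$ into $O(N/h)$ intervals, and each of them has
consecutive names in any window containing it.

Mark the starts of these intervals in bit vectors over the names of $S$, of
$S^+$, of each block and of each window. For each interval, store where it
starts in each relevant numbering, and the addresses of the data of its block
or windows. For an interval of $S^+$, also store the range of its slice, as
two ranks in $S^+$. Since $N>m$, this is $O(\log N)=O(h)$ bits per interval.
By (T1), we can now translate names in $O(1)$ time, in both directions,
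between $S$ and its blocks and between $S^+$ and its windows.

Finally, store bit vectors over the names of $S$ that mark $X$, the items
rising in their blocks, the rising block pivots and the falling block pivots.
The name in $S^+$ of an item of $X$, or of a copy of a block pivot, is an
offset plus or minus a \textsf{rank} in one of these vectors. We store the
$O(1)$ offsets needed for each block and colour. All the translation data
take $O(N)$ bits.

\paragraph{Answering a query.}
First consider a visible pair of $S^+$ whose items are not both in $G$. Each
lies in at most two windows. If they share a window, we query its code, which
is allowed by (V1), and pass its oracle calls to the oracle of $S$. Otherwise
we compare the ranges of their slices, which are disjoint by
Lemma~\ref{lem:windows}(c). Call this an \emph{upper comparison}.

Now let $p,q$ be a visible pair of $S$, not both in $G$. If both are in $X$,
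they form a visible pair in $S^+$, and one upper comparison suffices.
Otherwise, by (V2), they lie in the same block $b$. They are not both in
$X_b$, so we can query the code of $b$. It may ask to compare some
$p'\in X_b$ with some $s\in R_b$. If $p'=s$ the answer is immediate. If not,
we make an upper comparison between $p'$ and the left or right copy of $s$,
according as $p'$ is rising or falling in $b$. This is allowed because the
copy is not in $G$. The total time is $O(1)$.

\paragraph{Space.}
The blocks and windows have $O(N)$ items in total. So there are $O(N/r)$
pivots, and the error terms of the codes sum to $O(r^6N)$. Every guest of $S$
lies in some window, so the total number of non-guests in all blocks and
windows is at most
\[
(N-|X|)+(1+1/r)|S^+|-|G|\ =\ N-|G|+O(N/r).
\]
Each costs $\log m\le r^7$ bits, for a total of $(N-|G|)\log m+O(r^6N)$. \qed
\end{proof}

\subsection{Rectangle queries.}

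\begin{theorem}
\label{thm:main}
For all $2\le m\le n$, every $m\times n$ array has an encoding of
$mn\log m+O(mn\log^{6/7}m)$ bits that answers 2D-RMQ queries in $O(1)$
worst-case time.
\end{theorem}

\begin{proof}
We first show how to compare visible pairs of $S_A$. Let
\[
Z_0=mn,\qquad Z_1=(8m\lceil\log Z_0\rceil)^{r+2},\qquad
Z_2=(24m\lceil\log Z_1\rceil)^{r+2}.
\]
By Lemma~\ref{lem:reduce}, $\Pi(9m,Z_2)$ implies $\Pi(3m,Z_1)$, which implies
$\Pi(m,Z_0)$. Put $\lambda=\log\log n$, so that
$\log Z_1=O(r(\log m+\lambda))$.
\begin{itemize}
\item If $m\ge\lambda$, then $\log Z_2=O(r\log m)=O(r^8)$, and
Lemma~\ref{lem:short} gives $\Pi(9m,Z_2)$.
\item If $m<\lambda$, then $\log Z_2=O((\log\lambda)^2)$, so
$Z_2\log m=o(\log n)$. Lemma~\ref{lem:tiny} then gives $\Pi(9m,Z_2)$ once $n$
exceeds an absolute constant. Below that constant $Z_2=O(1)$, and
Lemma~\ref{lem:short} applies.
\end{itemize}
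Thus $S_A$, with $G=\emptyset$, has a good code. With no guests it makes no
oracle calls. Including the shared tables, it takes $mn\log m+O(r^6mn)$ bits.

It remains to reduce a query to $O(1)$ comparisons of visible pairs. We use a
sparser version of the reduction in~\cite{GGS}. Divide the rows into bands of
$\ell=\lceil\log m\rceil$ rows, the last possibly shorter. Let $\mathcal{F}$
contain all row intervals whose length is a power of two not exceeding
$\ell$, and all unions of $2^i$ consecutive bands for $i\ge0$. Then
$|\mathcal{F}|=O(m(1+\log\ell))$. Any row interval consists of a run of whole
bands and at most two parts of length at most $\ell$. So it is a union of at
most six, possibly overlapping, members of $\mathcal{F}$.

Store (T2) for every column of $A$. For each $I\in\mathcal{F}$, also store
(T2) for the array of column maxima within the rows $I$. This takes
$O(mn(1+\log\ell))=O(r^6mn)$ bits. Two 1D queries now locate the maximum of
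$I\times[j_1\cdots j_2]$, the first giving its column and the second its row.
For any query rectangle we thus obtain at most six candidates, one of which
is the answer. Each candidate is the maximum of its row of the rectangle, so
by (V3) any two distinct candidates form a visible pair. At most five
comparisons finish the query. Since $r^6=O(\log^{6/7}m)$, the theorem
follows. \qed
\end{proof}

\section{Conclusions and Open Problems}

The effective entropy of 2D-RMQ is $\log m\pm O(1)$ bits per entry, and
$(1+o(1))\log m$ bits per entry suffice for constant query time. We do not
know whether the redundancy $O(mn\log^{6/7}m)$ can be lowered to $O(mn)$
while keeping constant query time, and we have not tried to optimize the
pre-processing time. For fixed $m$ our error terms have the same order as the
main term, so the exact constant for each $m\ge3$ remains open. In
particular, we do not narrow the gap between $8n-O(\log n)$ and
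$(6+\log5)n+o(n)$ left in~\cite{Golin} for $m=3$.

\end{document}
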